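\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hy}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}
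\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}

\title[A Pfaffian proof of the anticyclotomic main conjectures]
{A Pfaffian proof of the anticyclotomic main conjectures for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$ with newform $f=\sum a_nq^n$,
an imaginary quadratic field $K$ whose discriminant $D_K$ is prime to $N$,
and a prime $p$ of good reduction for $E$. Let $\Lambda$ be the Iwasawa
algebra of the anticyclotomic $\Z_p$-extension $K_\infty/K$. Bertolini, Longo
and Venerucci \cite[Theorem A]{BLV} established the main conjectures for $E$
over $K_\infty$, for ordinary and for supersingular $p$. This article gives a
simpler proof. We show that one alternating matrix over $\Lambda$ presents
the Selmer group, and that the reciprocity laws of Bertolini--Darmon are the
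row expansions of its Pfaffians.

Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those
dividing $N^-$ are inert. In the \emph{definite} case $N^-$ has an odd number
of prime factors, and the conjecture (DAMC) compares a Selmer group with a
$p$-adic $L$-function. In the \emph{indefinite} case that number is even, and
the conjecture (IAMC) compares it with the index of a Heegner class.

Consider first an ordinary $p$. The IAMC goes back to Perrin-Riou \cite{PR},
and Howard \cite{Ho04} proved one of its divisibilities. Bertolini and Darmon
\cite{BD05} proved one divisibility of the DAMC by raising the level of $f$
at auxiliary primes. Howard \cite{Ho06} turned their method into the theory
of bipartite Euler systems and found a criterion for equality, which
Burungale, Castella and Kim \cite{BCK} verified using the work of W.~Zhang
\cite{Zh}. Sweeting \cite{Sw} recast this theory by means of ultrapatching.
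Recent extensions are \cite{LPV,DLV}.

For supersingular $p$ every object depends on a sign $\eps=\pm$. The same
method was developed in this setting by Darmon and Iovita \cite{DI} and by
Burungale, B\"uy\"ukboduk and Lei \cite{BBL}, on the basis of the local
results of \cite{IP,BKO}. The article \cite{BLV} handles all cases together
by sharpening the induction of \cite{BD05}.

These proofs have two stages. One first estimates lengths of Selmer groups
after specialising $\Lambda$ to a discrete valuation ring. One then returns
to $\Lambda$ by varying the specialisation, as in \cite[\S5.3]{MR04}. The
proof below needs neither stage. We put $\eps=\emptyset$ for ordinary $p$,
and work throughout under the assumptions of \cite{BLV}.

\begin{hy}\label{hyp}\hfill
\begin{enumerate}
\item $p\geq5$ and $p\nmid N$.
\item $p\nmid h_KD_K$, where $h_K$ is the class number of $K$.
\item The map $G_\Q\to\mathrm{Aut}(E[p])$ is onto.
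\item No square of a prime divides $N^-$.
\item For ordinary $p$ one has $a_p\not\equiv1\pmod p$, and also
$a_p\not\equiv-1\pmod p$ when $p$ is inert in $K$.
\item For each prime $q\mid N^+$, the module $E[p]$ is ramified at $q$ and
$E(\Q_q)[p]=0$.
\item $E[p]$ is ramified at each prime $q\mid N^-$ with $q^2\equiv1\pmod p$.
\end{enumerate}
\end{hy}

\begin{defi}
The \emph{exceptional} case is the one where $p$ is supersingular and inert
in $K$, and $\eps=+$.
\end{defi}

Section \ref{sec:L} constructs an element $z$. It is the square-root $p$-adic
$L$-function in the definite case and the $\Lambda$-adic Heegner class in the
indefinite case. Section \ref{sec:Sel} defines the compact $\eps$-Selmer group
$\fS$ and the Pontryagin dual $\fX$ of the discrete $\eps$-Selmer group. Let
$\iota$ be the involution of $\Lambda$ inverting $\mathrm{Gal}(K_\infty/K)$,
and let $\cha$ denote a characteristic power series.

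\begin{theoremA}[DAMC and IAMC]
In the definite case $\fX$ is torsion; put
\[
L_p^\eps(f)=z\,z^\iota,\qquad \mathrm{Char}_p^\eps(f)=\cha(\fX).
\]
In the indefinite case $\fS$ is free of rank one, $z$ is a nonzero element of
it, and $\fX$ is pseudo-isomorphic to $\Lambda\oplus\fM\oplus\fM$ with $\fM$
torsion; put
\[
L_p^\eps(f)=\cha(\fS/\Lambda z),\qquad \mathrm{Char}_p^\eps(f)=\cha(\fM).
\]
In both cases $(L_p^\eps(f))\subseteq(\mathrm{Char}_p^\eps(f))$. The two
ideals coincide outside the exceptional case.
\end{theoremA}

We deduce this from an exact formula. Let $A$ be an alternating matrix of
size $r$. For even $r$, let $\Pf(A)$ be its Pfaffian, equal to $1$ if $r=0$.
For odd $r$, let $\Pf(A)$ be the column vector whose $i$-th entry is $(-1)^i$
times the Pfaffian of $A$ with row and column $i$ deleted.

\begin{theoremB}[Pfaffian formula]
There are an alternating matrix $A\in M_r(\Lambda)$ and an element
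$c\in\Lambda$ with the following properties.
\begin{enumerate}
\item $\fS\cong\ker A$ and $\fX\cong\coker A$.
\item The size $r$ is even in the definite case and odd in the indefinite
case. With $\fS$ identified with $\ker A$, one has $z=c\cdot\Pf(A)\neq0$.
\item Outside the exceptional case, $c$ is a unit.
\end{enumerate}
\end{theoremB}

Here is the argument. Let $r$ be the dimension of the Selmer group modulo the
maximal ideal, and choose $r$ admissible primes which detect it. Over a finite
quotient of $\Lambda$, global duality shows that the Selmer group relaxed at
these primes is the graph of an alternating matrix (Proposition
\ref{prop:graph}). Raising the level at the $2^r$ subsets of these primes
gives scalars and vectors which obey the Pfaffian recursion. By compactness
the same recursion holds over the domain $\Lambda$, where it is solved in a
few lines (Lemma \ref{lem:pf}). The parity of $r$ and the shape
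$\fM\oplus\fM$ come out as consequences. No Flach pairing, freeing set, graph
of core vertices or control theorem with error terms is used.

Several ideas are borrowed. Presenting Selmer groups by means of auxiliary
primes goes back to \cite{BD94}. Skew-Hermitian presentations over $\Lambda$
appear in \cite{MR05}, and alternating matrices model Selmer groups in
\cite{BKLPR}. The twist of the Tate pairing by complex conjugation is taken
from \cite{Ho04}. Determinants play for Stark systems \cite{Sa} the role that
Pfaffians play here. The compactness step is an elementary form of the
patching in \cite{Sw}, and the proof that $c$ is a unit follows
\cite{Zh,BLV}. What we have not found in earlier work is the identification
of the reciprocity laws with the Pfaffian recursion, and the resulting
Theorem B.

No result proved in \cite{BLV} is used. Besides standard facts, we quote the
arithmetic results on which that article also depends: level raising (Theorem
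\ref{th:raise}), non-vanishing (Theorem \ref{th:CV}), the structure of local
points (Theorem \ref{th:local}), the reciprocity laws at a finite layer
(Theorem \ref{th:rec}), and two results on central values (Theorem
\ref{th:zero}). The last theorem is needed only for the equality in Theorem A.
We take it in the generality in which \cite{BLV} quotes it. When $p$ is
supersingular and $N$ is not squarefree, the references for it impose an extra
condition, and Remark \ref{rem:scope} explains how this affects both proofs.

\subsection*{Conventions}
\begin{itemize}
\item $x\doteq y$ means that $x=uy$ for some $u\in\Lambda^\times$. We put
$p^\infty=0$.
\item $K_n$ is the layer of degree $p^n$ of $K_\infty/K$, and $G_n$ is its
Galois group. Fix a topological generator $\gamma$ of
$\mathrm{Gal}(K_\infty/K)$, and put $\omega_n=\gamma^{p^n}-1$ and
$\Phi_n=\omega_n/\omega_{n-1}$.
\item $\N^\emptyset$, $\N^+$ and $\N^-$ consist of all, the even, and the odd
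positive integers. For $n\in\N^\eps$ put
\[
\tilde\omega_n=\prod_{j\in\N^\eps,\ j\leq n}\Phi_j,\qquad
\omega_n^\eps=\begin{cases}\tilde\omega_n&\text{in the exceptional case,}\\
\omega_0\tilde\omega_n&\text{otherwise,}\end{cases}\qquad
\nu_n=\omega_n/\omega_n^\eps .
\]
Put $R_n=\Lambda/(p^n,\omega_n^\eps)$. As $\omega_n^\eps\to0$, one has
$\Lambda=\varprojlim R_n$.
\item $T$ is the $p$-adic Tate module of $E$. For a $\Lambda$-module $M$ put
$T(M)=T\otimes_{\Z_p}M$, with $G_K$ acting on $M$ by the inverse of the
tautological character. Shapiro's lemma gives
$H^1(K,T(\Lambda/(p^k,\omega_n)))=H^1(K_n,T/p^k)$, and likewise locally.
Corestriction corresponds to projection, and restriction to multiplication by
$\omega_{n'}/\omega_n$.
\end{itemize}

\section{Special points}

Let $L$ be a squarefree product of primes which are inert in $K$ and do not
divide $Np$. Call $L$ \emph{definite} if $LN^-$ has an odd number of prime
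factors, and \emph{indefinite} otherwise. An Eichler order of level $N^+$ in
the quaternion algebra of discriminant $LN^-$ defines a curve $X_L$, a Gross
curve or a Shimura curve respectively. Let $J_L$ be its Picard group and
$\mathbb T_L$ its Hecke algebra.

Choose a compatible sequence of special points of $p$-power conductor on
$X_L$. Let the divisor $P_K=P_K(L)$ be the trace to $K$ of the point of
conductor $1$. For $n\geq0$, let $P_n=P_n(L)$ be the trace to $K_n$ of the
point of conductor $p^{n+1}$. Put $u_K=\#\mathcal O_K^\times/2$,
$s=\bigl(\frac{D_K}{p}\bigr)$ and $P_{-1}=u_K^{-1}(p-s)P_K$. The norm
relations \cite[\S2.4]{BD96} read
\begin{equation}\label{eq:norm}
u_KP_0=(T_p-1-s)P_K,\qquad \Phi_nP_n=T_pP_{n-1}-P_{n-2}\quad(n\geq1).
\end{equation}
For ordinary $p$, let $\alpha$ be the unit root of $X^2-a_pX+p$, and put
$Q_n=\alpha^{-n}(P_{n-1}-\alpha P_n)$ and $n^-=n-1$. For supersingular $p$,
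where $a_p=0$, put $Q_n=(-1)^{\lfloor n/2\rfloor}P_n$ and $n^-=n-2$. Modulo
the image of $T_p-a_p$, the relations \eqref{eq:norm} give
\begin{equation}\label{eq:Q}
\Phi_nQ_n\equiv Q_{n^-},\qquad \tilde\omega_nQ_n\equiv e_p\,P_K
\qquad(n\in\N^\eps),
\end{equation}
where $u_Ke_p$ is given by the table
\[
\begin{array}{c|ccc}
 &\eps=\emptyset&\eps=+&\eps=-\\\hline
p\text{ split}&-(1-\alpha)^2&-2&1-p\\
p\text{ inert}&1-\alpha^2&0&-1-p
\end{array}
\]
Thus $e_p=0$ in the exceptional case. In all other cases $e_p$ is a unit, by
Hypothesis \ref{hyp}(5).

\section{Admissible primes and level raising}

\subsection{Admissible primes}
A prime $\ell\nmid Np$ is \emph{$k$-admissible} if it is inert in $K$,
$p\nmid\ell^2-1$ and $a_\ell\equiv\pm(\ell+1)\pmod{p^k}$. Let $\sS_k$ be the
set of squarefree products of such primes, including $1$.

Such an $\ell$ splits completely in $K_\infty/K$, and the Frobenius of
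$K_\ell$ has eigenvalues $1$ and $\ell^2$ on $E[p^k]$. So
$T(M)=M\oplus M(1)$ over $K_\ell$, for every finite $\Lambda$-module $M$
killed by $p^k$. Each summand has first cohomology isomorphic to $M$. This
gives an isomorphism, functorial in $M$,
\[
(v_\ell,\partial_\ell):H^1(K_\ell,T(M))=H^1(K_\ell,M)\oplus H^1(K_\ell,M(1))
\xrightarrow{\ \sim\ }M\oplus M .
\]
The kernel of $\partial_\ell$ consists of the unramified classes. The classes
in the kernel of $v_\ell$ are called \emph{ordinary}. We write $\tau$ for
complex conjugation.

\begin{lemma}[{cf.\ \cite[Theorem 3.2]{BD05}}]\label{lem:cheb}
A nonzero class $x\in H^1(K,E[p])$ has $v_\ell(x)\neq0$ for infinitely many
$k$-admissible primes $\ell$.
\end{lemma}

\begin{proof}
Restriction at an inert prime commutes with $\tau$, so we may assume
$\tau x=\delta x$ with $\delta=\pm1$. Put $K'=K(E[p^k])$. Serre's lifting
lemma and $(D_K,Np)=1$ give
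$\mathrm{Gal}(K'/\Q)=\mathrm{Gal}(K/\Q)\times\mathrm{GL}_2(\Z/p^k)$. The
second factor contains $-1$, so $x$ restricts to a nonzero homomorphism
$G_{K'}\to E[p]$, which is onto by irreducibility. Take
$\sigma\in G_\Q\smallsetminus G_K$ acting on $E[p^k]$ as
$\delta\cdot\mathrm{diag}(1,2)$. For $h\in G_{K'}$ one has
\[
x\bigl((h\sigma)^2\bigr)=(1+\delta\sigma)x(h)+x(\sigma^2).
\]
As $1+\delta\sigma$ is invertible, we can choose $h$ so that this is not on
the line $(\sigma^2-1)E[p]$. Every prime whose Frobenius is close enough to
$h\sigma$ then has the required properties.
\end{proof}

\subsection{Level raising}
The next result is due to Bertolini--Darmon \cite[\S\S5, 9]{BD05} and
Pollack--Weston \cite[\S\S4, 6]{PW}; see also \cite{BCK,BBL}.

\begin{theo}\label{th:raise}
For $L\in\sS_k$ there is a homomorphism $f_L:\mathbb T_L\to\Z/p^k$ with
$T_q\mapsto a_q$ for $q\nmid NL$ and $U_q\mapsto a_q$ for $q\mid N$. For
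definite $L$ there is an isomorphism $\psi_L:J_L/\ker f_L\cong\Z/p^k$. For
indefinite $L$ there is a $G_\Q$-isomorphism
$\mathrm{Ta}_p(J_L)/\ker f_L\cong T/p^k$.
\end{theo}

For $L=1$ we choose these isomorphisms compatibly in $k$, and also allow
$k=\infty$.

\section{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions} and
Heegner classes}\label{sec:L}

Let $L\in\sS_k$. For a finitely generated $\Lambda$-module $M$ put
$\cH_L(M)=M$ if $L$ is definite, and $\cH_L(M)=H^1(K,T(M))$ if $L$ is
indefinite. Since $E(K)[p]=0$, all the groups $H^0(K,T(M))$ vanish. Hence
$\cH_L$ is left exact in both cases.

Let $P$ be a $\Z_p$-linear combination of special points which is rational
over $K_n$. We define $\Psi_n(P)\in\cH_L(\Lambda/(p^k,\omega_n))$ as follows.
For definite $L$ it is $\sum_{\sigma\in G_n}\psi_L(\sigma P)\sigma^{-1}$. For
indefinite $L$ it is the image in $H^1(K_n,T/p^k)$ of the Kummer class of $P$.
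(One first moves $P$ to degree zero by an operator $(T_q-q-1)/(a_q-q-1)$
whose denominator is prime to $p$.) The map $\Psi_n$ is $\Lambda$-linear and
kills the image of $T_p-a_p$. For $n'\geq n$, the element $\Psi_{n'}(P)$ is
the image of $\Psi_n(P)$ under the injection induced by
$\omega_{n'}/\omega_n$.

For $n\in\N^\eps$ put $y_n(L)=\Psi_n(Q_n)$. By \eqref{eq:Q} it is killed by
$\omega_n^\eps$. Apply $\cH_L$ to the exact sequence
\begin{equation}\label{eq:divide}
0\longrightarrow\Lambda/(p^k,\omega_n^\eps)\xrightarrow{\ \nu_n\ }
\Lambda/(p^k,\omega_n)\xrightarrow{\ \omega_n^\eps\ }\Lambda/(p^k,\omega_n).
\end{equation}
We find that $y_n(L)$ is the image of a unique element
\[
z_n(L)\in\cH_L\bigl(\Lambda/(p^k,\omega_n^\eps)\bigr).
\]

\begin{lemma}\label{lem:z}\hfill
\begin{enumerate}
\item If $n^-\in\N^\eps$, then $z_n(L)$ reduces to $z_{n^-}(L)$.
\item If $L$ is definite and the case is not exceptional, then
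$z_n(L)\equiv e_p\,\psi_L(P_K)\pmod{\omega_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the injection induced by $\omega_n/\omega_{n^-}^\eps=\Phi_n\nu_n$ in
(1), and by $\omega_n/\omega_0=\tilde\omega_n\nu_n$ in (2). The two assertions
become the images under $\Psi_n$ of the two relations \eqref{eq:Q}.
\end{proof}

Taking $L=1$ and $k=\infty$, define
\[
z=\varprojlim z_n(1)\in\cH_1(\Lambda).
\]
In the indefinite case this is the class $\kappa_\infty^\eps$ of \cite{BLV}.
In the definite case $z^\iota\doteq\mathcal L_f^\eps$ in the notation used
there.

\begin{theo}[Vatsal, Cornut--Vatsal \cite{Va,CV}]\label{th:CV}
For $L=1$, $k=\infty$ and $n\gg0$, the element $\Psi_n(P_n)$ has a nonzero
component at some character of $G_n$ of order $p^n$.
\end{theo}

Such characters kill $P_{n-1}$. So $y_n(1)\neq0$ for $n\gg0$, and hence
$z\neq0$.

\section{Selmer groups}\label{sec:Sel}

Let $R$ be a quotient of $\Lambda$ by an $\iota$-stable ideal. The Weil
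pairing $e$ gives a pairing $T(R)\times T(R)\to R(1)$, sending
$(t\otimes a,t'\otimes b)$ to $e(t,t')ab^\iota$. At each finite prime $w$ of
$K$, cup product then gives
\[
\langle\ ,\ \rangle_w:H^1(K_w,T(R))\times H^1(K_w,T(R))\longrightarrow R .
\]
This is linear in the first variable. It satisfies
$\langle y,x\rangle_w=\langle x,y\rangle_w^\iota$, because both $e$ and the
cup product are antisymmetric.

\subsection{Local points}
Fix $\fp\mid p$ and put $d=[K_\fp:\Q_p]$. As $p\nmid h_K$, the prime $\fp$ is
totally ramified in $K_\infty$. Let $\hat E_n$ be the group of points of the
formal group $\hat E$ over $K_{n,\fp}$. By Hypothesis \ref{hyp}(5) or by
supersingularity, the reduction of $E$ has no point of order $p$ over the
residue field. So $\hat E_n$ has index prime to $p$ in $E(K_{n,\fp})$, and
$E(K_\fp)[p]=0$.

By local duality, $H^0$ and $H^2$ of $E[p]$ over $K_\fp$ both vanish.
Therefore the functor $M\mapsto H^1(K_\fp,T(M))$ is exact. It follows that
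$H=H^1(K_\fp,T(\Lambda))$ is free over $\Lambda$ and that
\[
H^1(K_\fp,T(M))=H\otimes_\Lambda M .
\]
The rank of $H$ is $2d$ by the Euler characteristic formula. The pairing
$\langle\ ,\ \rangle_\fp$ on $H$ is perfect, since it is so modulo the maximal
ideal. The Kummer map embeds $\hat E_n$ in $H/\omega_nH=H^1(K_{n,\fp},T)$ as an
isotropic submodule with $\Z_p$-torsion-free quotient.

\begin{theo}\label{th:local}
For $n\in\N^\eps$, the module $\hat E_n[\omega_n^\eps]$ is free of rank $d$
over $\Lambda/\omega_n^\eps$.
\end{theo}

\begin{proof}
For supersingular $p$ this is a theorem of Iovita--Pollack \cite[\S4]{IP} if
$p$ splits, and of Burungale--Kobayashi--Ota \cite[Theorem 5.5]{BKO} if $p$ is
inert. For ordinary $p$, let $T^+$ be the Tate module of $\hat E$. Again $H^0$
and $H^2$ of $T^+/p$ vanish, so $H^1(K_{n,\fp},T^+)$ is free of rank $d$ over
$\Lambda/\omega_n$. It contains $\hat E_n$ with torsion-free quotient, and
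both have $\Z_p$-rank $dp^n$. Hence they are equal.
\end{proof}

\begin{prop}\label{prop:F}
Let $F=F_\fp$ be the set of $x\in H$ such that $\nu_nx\bmod\omega_n$ lies in
$\hat E_n$ for all $n\in\N^\eps$.
\begin{enumerate}
\item $F$ is a direct summand of $H$ of rank $d$, and the image of $\nu_nF$ in
$H/\omega_nH$ is $\hat E_n[\omega_n^\eps]$.
\item $F$ is its own orthogonal complement.
\item Outside the exceptional case, the image of $F$ in $H/\omega_0H$ is
$\hat E_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $F_n\subset H$ be defined by the condition at $n$ alone.
Multiplication by $\nu_n$ identifies $F_n/\omega_n^\eps H$ with
$\hat E_n[\omega_n^\eps]$. So the $\Lambda/\omega_n^\eps$-module $H/F_n$ is the
quotient of a free module of rank $2d$ by a free module of rank $d$. It has no
$p$-torsion. By the Auslander--Buchsbaum formula it is free of rank $d$.

Let $n'\geq n$ and $x\in F_{n'}$. Corestriction shows that
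$\nu_{n'}x\bmod\omega_n$ lies in $\hat E_n$. Modulo $\omega_n$, the element
$\nu_{n'}/\nu_n$ is a power of $p$. Hence $x\in F_n$. The resulting surjection
$(H/F_{n'})/\omega_n^\eps\to H/F_n$ is bijective, both sides being free of the
same rank. So $H/F=\varprojlim H/F_n$ is free of rank $d$, and
$F_n=F+\omega_n^\eps H$. This proves (1).

(2) Let $x,y\in F$. As $\hat E_n$ is isotropic, $\omega_n$ divides
$\nu_n\nu_n^\iota\langle x,y\rangle_\fp$. Now $\nu_n^\iota\doteq\nu_n$ is prime
to $\omega_n^\eps$. So $\langle x,y\rangle_\fp$ is divisible by every
$\omega_n^\eps$, and is zero. An isotropic summand of half the rank is its own
orthogonal complement.

(3) Here $\nu_n$ is a power of $p$ modulo $\omega_0$, so corestriction shows
as before that $F$ maps into $\hat E_0$. Both $\hat E_0$ and the image of $F$
are summands of rank $d$.
\end{proof}

\subsection{Discrete and compact Selmer groups}
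A prime $q\mid N^-$ splits completely in $K_\infty/K$, and $E$ is a Tate curve
over $K_q$. This gives an exact sequence $0\to M(1)\to T(M)\to M\to0$ over
$K_q$. A class is \emph{ordinary} at $q$ if it comes from $H^1(K_q,M(1))$. At
a prime $w\mid N^+$, Hypothesis \ref{hyp}(6), duality and the Euler
characteristic formula show that $E[p]$ has no cohomology. So
$H^1(K_w,T(M))=0$ for such $w$.

Put $D=\varinjlim\,(\Lambda/\omega_n)\otimes\Q_p/\Z_p$, with transition maps
$\omega_{n'}/\omega_n$. Its Pontryagin dual is isomorphic to $\Lambda$, and
$H^1(K,T(D))=H^1(K_\infty,E[p^\infty])$. The \emph{discrete $\eps$-Selmer
group} consists of the classes in this group which
\begin{itemize}
\item lie in
$\bigl(\bigcup_n\hat E_n[\omega_n^\eps]\bigr)\otimes\Q_p/\Z_p$ at each
$\fp\mid p$,
\item are ordinary at the primes dividing $N^-$,
\item are unramified at all other primes.
\end{itemize}
Its Pontryagin dual is $\fX$. The \emph{compact $\eps$-Selmer group}
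$\fS\subset H^1(K,T(\Lambda))$ is defined by the dual local conditions. These
are the groups of \cite[\S5.2]{BLV}.

It is convenient to see both as limits of one functor. For $L\in\sS_k$ and a
finite $\Lambda$-module $M$ killed by $p^k$, let
\[
\Sel_L(M)\subset H^1(K,T(M))
\]
consist of the classes which lie in $F_\fp\otimes M$ at each $\fp\mid p$, are
ordinary at the primes dividing $LN^-$, and are unramified elsewhere. Write
$\Sel=\Sel_1$.

\begin{lemma}\label{lem:sel}\hfill
\begin{enumerate}
\item The functor $\Sel_L$ is left exact.
\item Let $R=\Lambda/(p^k,\omega)$, with $\omega$ a non-unit divisor of some
$\omega_n$. The pairings $\langle\ ,\ \rangle_w$ are perfect, and each local
condition of $\Sel(R)$ is its own orthogonal complement.
\item One has $\fS=\varprojlim\Sel(R_n)$. The discrete $\eps$-Selmer group is
the direct limit of the groups $\Sel(M)$ over the finite submodules $M$ of $D$.
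\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each local condition is the kernel of a map from $H^1(K_w,T(M))$ to
$(H/F)\otimes M$, to $\mathrm{Hom}(G_{K_w},M)$, or to $\mathrm{Hom}(I_w,T(M))$,
where $I_w$ is the inertia group. These functors of $M$ are left exact, and so
is $H^1(K,T(M))$.

(2) The ring $R$ is Gorenstein, so its Pontryagin dual is free of rank one. A
generator identifies $T(R)$ with its Cartier dual and turns
$\langle\ ,\ \rangle_w$ into the Tate pairing, without changing the orthogonal
complements of $R$-submodules. Unramified conditions are self-dual. Ordinary
conditions are self-dual because $R(1)$ is its own annihilator in $T(R)$. At
$p$ use Proposition \ref{prop:F}(2).

(3) Only the conditions at $p$ need comment. The module $D$ is the union of
the submodules $D[\omega_n^\eps]=\nu_nD[\omega_n]$. So Proposition
\ref{prop:F}(1) identifies the discrete condition with $F\otimes D$. By (2)
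its dual is $F$.
\end{proof}

\subsection{The alternating matrix}
For $R$ as above, let $\tau$ act on $T(R)$ as $\tau\otimes\iota$. This extends
the action of $G_K$ to $G_\Q$. It gives an $\iota$-semilinear involution $\tau$
of $H^1(K,T(R))$ and of the sum of the local cohomology groups over each
rational prime. This involution respects all the local conditions; at $p$ this
follows from the definition of $F$ and from $\nu_n^\iota\doteq\nu_n$. In the
limit we obtain
\begin{equation}\label{eq:iota}
\fX\cong\fX^\iota .
\end{equation}

From now on put $r=\dim_{\F_p}\Sel(\F_p)$. Fix $n\in\N^\eps$ and $k\geq n$. By
Lemma \ref{lem:cheb}, applied $r$ times, there are $k$-admissible primes
$\ell_1,\dots,\ell_r$ such that
\[
v=(v_{\ell_i})_i:\Sel(\F_p)\longrightarrow\F_p^r
\]
is bijective. Put $S=\ell_1\cdots\ell_r$ and
$\partial=(\partial_{\ell_i})_i$. Define $W(M)$ like $\Sel(M)$, but with no
condition at the $\ell_i$. Inside $W(M)$, the kernel of $\partial$ is $\Sel(M)$
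and the kernel of $v$ is $\Sel_S(M)$.

\begin{prop}\label{prop:graph}
One has $\Sel_S(\F_p)=0$. After each $\partial_{\ell_i}$ is rescaled by a unit,
there is an alternating matrix $A\in M_r(R_n)$ such that, for every finite
$R_n$-module $M$, the map $v:W(M)\to M^r$ is bijective and $\partial=Av$ on
$W(M)$. In particular $v$ identifies $\Sel(M)$ with the kernel of $A$ on $M^r$.
\end{prop}

\begin{proof}
Let $R$ be $\F_p$ or $R_n$. By Lemma \ref{lem:sel}(2) and Poitou--Tate duality
\cite[Theorem 2.3.4]{MR04}, the image of $(v,\partial):W(R)\to R^r\oplus R^r$
is its own orthogonal complement for $\sum_i\langle\ ,\ \rangle_{\ell_i}$. In
particular it has $|R|^r$ elements.

For $R=\F_p$ this map is injective, by the choice of the $\ell_i$. Counting
gives $W(\F_p)=\Sel(\F_p)$, and hence $\Sel_S(\F_p)=0$. Left exactness then
gives $\Sel_S(M)=0$ for every $M$. So $v$ is injective on $W(M)$, and by
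counting it is bijective on $W(R_n)$.

Let $x_j\in W(R_n)$ be the class which $v$ sends to the $j$-th basis vector,
and put $A_{ij}=\partial_{\ell_i}(x_j)$. Given $m\in M^r$, push $x_j$ forward
along the map $R_n\to M$ with $1\mapsto m_j$, and sum over $j$. The resulting
class has $v=m$ and $\partial=Am$. It remains to make $A$ alternating.

For $\ell=\ell_i$, consider the perfect form
$[x,y]_\ell=\langle x,\tau y\rangle_\ell$ on $H^1(K_\ell,T(R_n))$. It is
$R_n$-bilinear. The local invariant map is Galois invariant, so
$\langle\tau x,\tau y\rangle_\ell=\langle x,y\rangle_\ell^\iota$, and therefore
\[
[y,x]_\ell=\langle\tau y,x\rangle_\ell^\iota=\langle x,\tau y\rangle_\ell
=[x,y]_\ell .
\]
The unramified line and the ordinary line are $\tau$-stable and isotropic.
After rescaling $\partial_\ell$ we thus have
\[
[x,y]_\ell=v_\ell(x)\partial_\ell(y)+\partial_\ell(x)v_\ell(y).
\]
Since $\tau x_j\in W(R_n)$, we conclude that
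$0=\sum_{\ell\mid S}[x_i,x_j]_\ell=A_{ij}+A_{ji}$. As $p$ is odd, $A$ is
alternating.
\end{proof}

\section{Local conditions and reciprocity laws}

\subsection{Kummer classes}

\begin{lemma}\label{lem:kummer}
Let $L\in\sS_k$. Let $B/\Q$ be an abelian variety with good reduction outside
$NL$ and split toric reduction over $K_q$ for each $q\mid LN^-$. Let
$\phi:B\to B'$ be an isogeny over $\Q$ whose kernel is killed by $p^k$, and
let $\pi:\ker\phi\to E[p^k]$ be $G_\Q$-equivariant. If $x$ is in the
$\phi$-Selmer group over $K_n$, then $\pi(x)$ satisfies the conditions of
$\Sel_L$ away from $p$, and lies in $\hat E_n/p^k$ at each $\fp\mid p$.
\end{lemma}

\begin{proof}
Outside $NLp$ the class is unramified, and at $N^+$ there is nothing to check.

At $q\mid LN^-$, rigid uniformisation shows that $x$ comes from the kernel of
an isogeny of split tori, which is a product of groups $\mu_{p^j}$. Every
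$G_{K_q}$-map $\mu_{p^j}\to E[p^k]$ lands in the submodule $\mu_{p^k}$ that
defines the ordinary condition. If $q^2\not\equiv1\pmod p$, this holds because
the quotient has trivial action. Otherwise it holds because
$E[p^k]^{I_q}=\mu_{p^k}$, by Hypothesis \ref{hyp}(7).

At $p$, the map $\pi$ extends to the finite flat models over $\Z_p$ by
Raynaud's theorem \cite{Ra}. The class $x$ comes from flat cohomology over the
integers of $K_{n,\fp}$, and hence so does $\pi(x)$. By Lang's theorem, the
flat $H^1$ of $E[p^k]$ is $E(K_{n,\fp})/p^k=\hat E_n/p^k$.
\end{proof}

For each $n\in\N^\eps$, choose $k(n)\geq n$ such that $p^{k(n)-n}$ kills the
torsion of $\hat E_n/\omega_n^\eps\hat E_n$ at every $\fp\mid p$. For
$L\in\sS_{k(n)}$, let $\bar z_n(L)\in\cH_L(R_n)$ be the reduction of $z_n(L)$
modulo $p^n$.

\begin{prop}\label{prop:inSel}
If $L\in\sS_{k(n)}$ is indefinite, then $\bar z_n(L)\in\Sel_L(R_n)$. In
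particular $z\in\fS$ in the indefinite case.
\end{prop}

\begin{proof}
Put $k=k(n)$. By the \v Cerednik--Drinfeld theorem, Lemma \ref{lem:kummer}
applies to the Jacobian of $X_L$ with $\phi=p^k$. So $y_n(L)$ satisfies the
conditions away from $p$, and at $\fp\mid p$ it is the class of some
$x\in\hat E_n$. As $\omega_n^\eps$ kills $y_n(L)$, we can write
$\omega_n^\eps x=p^kx'$. The choice of $k$ gives
$p^{k-n}x'=\omega_n^\eps x''$ with $x''\in\hat E_n$. Then $x-p^nx''$ lies in
$\hat E_n[\omega_n^\eps]$, which is contained in the image of $F$. Hence
$y_n(L)\bmod p^n$ belongs to $\Sel_L(\Lambda/(p^n,\omega_n))$. Now apply the
left exact functor $\Sel_L$ to \eqref{eq:divide}, with $n$ in place of $k$.
\end{proof}

\subsection{Reciprocity laws}
The next result is \cite[Theorems 4.1 and 4.2]{BD05}. See \cite[\S4]{DI} and
\cite{BBL} for supersingular $p$, and \cite{PW,BCK} for the removal of the
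auxiliary assumptions of \cite{BD05}.

\begin{theo}\label{th:rec}
Let $L\ell\in\sS_k$ with $\ell$ prime, and let $n\in\N^\eps$. In
$\Lambda/(p^k,\omega_n)$ one has
\[
\partial_\ell\bigl(y_n(L\ell)\bigr)\doteq y_n(L)\ \text{ for definite }L,\qquad
v_\ell\bigl(y_n(L)\bigr)\doteq y_n(L\ell)\ \text{ for indefinite }L .
\]
\end{theo}

The maps $v_\ell$ and $\partial_\ell$ commute with the injection $\nu_n$ of
\eqref{eq:divide}. So the same relations hold for the elements $z_n$ and
$\bar z_n$.

\section{The Pfaffian formula}

\subsection{The Pfaffian recursion}
Let $A\in M_r(\Lambda)$ be alternating. For $I\subset\{1,\dots,r\}$, let $A_I$
be the corresponding principal submatrix and put $\Pf_I=\Pf(A_I)$. When $|I|$
is odd, we extend this vector by zero to an element of $\Lambda^r$.

Consider a family $(w_I)$ in which $w_I$ is a scalar for one parity of $|I|$
and a vector with $r$ entries for the other parity. We say that it satisfies
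the \emph{Pfaffian recursion} if each vector $w_I$ satisfies
\begin{equation}\label{eq:rec}
\begin{aligned}
(w_I)_i&\doteq w_{I\smallsetminus i},&\quad (Aw_I)_i&=0&&\text{for }i\in I,\\
(w_I)_i&=0,&\quad (Aw_I)_i&\doteq w_{I\cup i}&&\text{for }i\notin I.
\end{aligned}
\end{equation}
The family $(\Pf_I)$ does so. Indeed, for odd $|I|$, the entry $(A\Pf_I)_i$ is
up to sign the row expansion of the Pfaffian of $A_I$ bordered by row and
column $i$. That Pfaffian vanishes if $i\in I$.

\begin{lemma}\label{lem:pf}
Suppose that $(w_I)$ satisfies the Pfaffian recursion over $\Lambda$. If
$w_I\neq0$, then $w_\emptyset$ is a scalar and $w_I\doteq w_\emptyset\Pf_I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. A vector $w_\emptyset$ would be zero by
\eqref{eq:rec}, which settles $I=\emptyset$. Now let $I\neq\emptyset$.

If $w_I$ is a scalar, take any $i\in I$. Then
$w_I\doteq(Aw_{I\smallsetminus i})_i$, so $w_{I\smallsetminus i}\neq0$. By
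induction
$w_I\doteq w_\emptyset(A\Pf_{I\smallsetminus i})_i=\pm w_\emptyset\Pf_I$.

If $w_I$ is a vector, take $i\in I$ with $(w_I)_i\neq0$. Then
$w_{I\smallsetminus i}\neq0$. By induction $\Pf_{I\smallsetminus i}\neq0$, and
$(w_I)_i=uw_\emptyset(\Pf_I)_i$ for some unit $u$. The vector
$w_I-uw_\emptyset\Pf_I$ is supported on $I\smallsetminus i$ and is killed by
$A_{I\smallsetminus i}$. This matrix has determinant
$\Pf_{I\smallsetminus i}^2\neq0$, so the vector is zero.
\end{proof}

\subsection{Central values}
This subsection is needed only for Theorem B(3). Let $L\in\sS_1$ be definite.
By the Deligne--Serre lemma and the Jacquet--Langlands correspondence, $f_L$
lifts to an eigenform $g$ of weight two on $\Gamma_0(NL)$ which is new at
$LN^-$. That is, $g\equiv f_L$ modulo a prime $\wp\mid p$ of the ring of
integers $\mathcal O$ of its Hecke field. The conductor of $E[p]$ is divisible
by $N^+$, by Hypothesis \ref{hyp}(6) at multiplicative primes and because
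$p\geq5$ at additive primes. So $g$ is a newform.

Let $B$ be an abelian variety attached to $g$ on which $\mathcal O$ acts. For a
prime $w$ of $K$, let $t_w$ be the $\mathcal O_\wp$-length of the $\wp$-part of
the group of rational components of its N\'eron model at $w$. Let
$\psi_g:J_L\to\mathcal O_\wp$ be a $g$-eigenfunctional which is nonzero modulo
$\wp$. Put
\[
L^{\mathrm{alg}}=\frac{\sqrt{|D_K|}\,\eta_g\,L(g/K,1)}{8\pi^2(g,g)},
\]
where $\eta_g$ is the congruence number of $g$ at level $NL$ and $(g,g)$ is
its Petersson norm.

\begin{theo}\label{th:zero}\hfill
\begin{enumerate}
\item $\ord_\wp L^{\mathrm{alg}}
=2\ord_\wp\psi_g(P_K(L))+\sum_{w\mid LN^-}t_w$.
\item If the $\wp^\infty$-Selmer group of $B/K$ vanishes, then
$\ord_\wp L^{\mathrm{alg}}\leq\sum_{w\mid LN}t_w$.
\end{enumerate}
\end{theo}

Part (1) is Gross's formula \cite{Gr}, combined with the comparison of
congruence numbers in \cite[Theorem 6.8]{PW}; see \cite{Zh,KO} for levels that
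are not squarefree. Part (2) is one inequality in the rank zero Birch and
Swinnerton-Dyer formula for $g$ and its twist by $K$. It is due to
Skinner--Urban \cite{SU} for ordinary $p$ and to Fouquet--Wan \cite{FW} for
supersingular $p$.

\begin{remark}\label{rem:scope}
Both parts are quoted in this generality in \cite[\S7.2, Step 4]{BLV}. However,
\cite{SU} and \cite{FW} assume that there is a suitable prime $q\,\|\,N$ at
which $E[p]$ is ramified. For ordinary $p$, this assumption is removed from the
underlying cyclotomic main conjecture in \cite{BCS,Xu}. For supersingular $p$
and squarefree $N$, see \cite{BSTW,CLW}. For supersingular $p$ and the
non-squarefree levels outside the scope of \cite{FW}, we know no reference for
(2). At those levels the equality in Theorem A, here and in \cite{BLV} alike,
is conditional on (2). The other assertions of Theorem A do not use Theorem
\ref{th:zero}.
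\end{remark}

\begin{prop}\label{prop:unit}
Suppose that the case is not exceptional. If $L\in\sS_k$ is definite and
$\Sel_L(\F_p)=0$, then $z_n(L)$ is a unit.
\end{prop}

\begin{proof}
Take $g$ and $B$ as above. The module $B[\wp]\cong E[p]\otimes\mathcal O/\wp$
is a sum of copies of $E[p]$. Apply Lemma \ref{lem:kummer} over $K$ to the
isogeny with kernel $B[\wp]$ and to each projection onto $E[p]$. By Proposition
\ref{prop:F}(3) the condition of $\Sel_L(\F_p)$ at $\fp$ is $\hat E_0/p$. So
the $\wp$-Selmer group of $B/K$ embeds in a sum of copies of $\Sel_L(\F_p)=0$.
Hence the $\wp^\infty$-Selmer group vanishes too.

For $w\mid N^+$ we have $B(K_w)[\wp]=0$ by Hypothesis \ref{hyp}(6), so $t_w=0$.
Theorem \ref{th:zero} now shows that $\psi_g(P_K(L))$ is a unit. By Theorem
\ref{th:raise}, $\psi_g\bmod\wp$ is a nonzero multiple of $\psi_L\bmod p$. So
$\psi_L(P_K(L))$ is a unit, and Lemma \ref{lem:z}(2) finishes the proof.
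\end{proof}

\subsection{Proof of Theorem B}

\subsubsection*{Step 1: the recursion over $R_n$}
For each $n\in\N^\eps$, apply Proposition \ref{prop:graph} with $k=k(n)$. This
gives primes $\ell_1,\dots,\ell_r$ depending on $n$, a matrix $A^{(n)}$, and
maps $v^{(n)}$. For $I\subset\{1,\dots,r\}$ put $L_I=\prod_{i\notin I}\ell_i$
and
\[
w_I^{(n)}=\begin{cases}
\bar z_n(L_I)\in R_n&\text{if $L_I$ is definite,}\\
v^{(n)}\bigl(\bar z_n(L_I)\bigr)\in R_n^r&\text{if $L_I$ is indefinite.}
\end{cases}
\]
Which case occurs depends on the parity of $|I|$, and not on $n$.

Suppose that $L_I$ is indefinite. By Proposition \ref{prop:inSel}, the class
$x=\bar z_n(L_I)$ lies in $\Sel_{L_I}(R_n)\subset W(R_n)$. Hence
$\partial(x)=A^{(n)}w_I^{(n)}$. For $i\in I$, the class $x$ is unramified at
$\ell_i$, and Theorem \ref{th:rec} gives
$v_{\ell_i}(x)\doteq w^{(n)}_{I\smallsetminus i}$. For $i\notin I$, it is
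ordinary at $\ell_i$, and Theorem \ref{th:rec} gives
$\partial_{\ell_i}(x)\doteq w^{(n)}_{I\cup i}$. These are exactly the four
relations \eqref{eq:rec} over $R_n$.

\subsubsection*{Step 2: passage to $\Lambda$}
Lift to $\Lambda$ the entries of $A^{(n)}$ and of the $w_I^{(n)}$, together
with the units implicit in \eqref{eq:rec}. The number of these elements does
not depend on $n$, and both $\Lambda$ and $\Lambda^\times$ are compact. So they
converge along a subsequence. The ideals $(p^n,\omega_n^\eps)$ tend to zero.
Hence the limit matrix $A$ is alternating, and the limit family $(w_I)$
satisfies the Pfaffian recursion over $\Lambda$.

Up to isomorphism there are countably many finite $\Lambda$-modules $M$. Each
is an $R_n$-module for large $n$, and there are finitely many maps
$\Sel(M)\to M^r$. After a diagonal extraction we may assume that
$v^{(n)}:\Sel(M)\to M^r$ is eventually constant for each $M$. Also, $A^{(n)}$
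eventually acts on $M^r$ as $A$ does. We obtain isomorphisms
\begin{equation}\label{eq:functor}
v:\Sel(M)\xrightarrow{\ \sim\ }\ker(A:M^r\to M^r),
\end{equation}
functorial in $M$. By Lemma \ref{lem:sel}(3), they identify $\fS$ with the
kernel of $A$ on $\Lambda^r$, and the discrete $\eps$-Selmer group with its
kernel on $D^r$. Dualising gives $\fX\cong\coker A^{\mathrm t}=\coker A$. This
proves (1).

\subsubsection*{Step 3: the formula}
For $I=\{1,\dots,r\}$ we have $L_I=1$ for every $n$. So $w_I$ is $z$ in the
definite case and $v(z)$ in the indefinite case. It is nonzero by Theorem
\ref{th:CV}. By Lemma \ref{lem:pf}, $w_\emptyset$ is a scalar, which gives the
parity of $r$, and $w_I=c\Pf(A)$ with $c\doteq w_\emptyset$. This proves (2).

\subsubsection*{Step 4: the factor $c$}
By Step 3, $S=\ell_1\cdots\ell_r$ is definite. By Proposition \ref{prop:graph},
$\Sel_S(\F_p)=0$. Outside the exceptional case, Proposition \ref{prop:unit}
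shows that every $w_\emptyset^{(n)}=\bar z_n(S)$ is a unit. Hence so is the
limit $w_\emptyset$. This proves (3). \qed

\section{Proof of Theorem A}

Let $A$ and $c$ be as in Theorem B.

\subsection{The definite case}
Here $\det A=\Pf(A)^2\neq0$. So $\fX$ is torsion and
$\cha(\fX)\doteq\Pf(A)^2$. By \eqref{eq:iota} and unique factorisation,
$\Pf(A)^\iota\doteq\Pf(A)$. Therefore
\begin{equation}\label{eq:def}
L_p^\eps(f)=z\,z^\iota\doteq c\,c^\iota\cdot\mathrm{Char}_p^\eps(f).
\end{equation}

\subsection{The indefinite case}
Here $r$ is odd, and $w=\Pf(A)$ is a nonzero vector in $\ker A$. The principal
minors of $A$ of size $r-1$ are the $w_i^2$, so $A$ has rank $r-1$. Let $h$ be
the greatest common divisor of the entries of $w$. Then $\fS=\ker A$ is free
with basis $w/h$, and $\fS/\Lambda z\cong\Lambda/(ch)$.

Let $\mathfrak P$ be a prime of $\Lambda$ of height one. Over the discrete
valuation ring $\Lambda_{\mathfrak P}$, the alternating form $A$ is the
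orthogonal sum of a zero form of rank one and of blocks
$\left(\begin{smallmatrix}0&b_j\\-b_j&0\end{smallmatrix}\right)$ with
$b_j\neq0$. So
\[
\fX_{\mathfrak P}\cong\Lambda_{\mathfrak P}\oplus
\bigoplus_j(\Lambda_{\mathfrak P}/b_j)^2 .
\]
By the structure theorem for $\Lambda$-modules, $\fX$ is pseudo-isomorphic to
$\Lambda\oplus\fM\oplus\fM$, where $\cha(\fM)$ has the same valuation at
$\mathfrak P$ as $\prod_jb_j$.

Over $\Lambda_{\mathfrak P}$, the minors of $A$ of size $r-1$ generate the
ideal $(\prod_jb_j)^2$. On the other hand, the adjugate of $A$ is symmetric,
its columns lie in $\ker A$, and its diagonal entries are the $w_i^2$. It
therefore equals $ww^{\mathrm t}$, and the same ideal is $(h^2)$. Hence
$\cha(\fM)\doteq h$, and
\begin{equation}\label{eq:ind}
L_p^\eps(f)\doteq c\cdot\mathrm{Char}_p^\eps(f).
\end{equation}

Equations \eqref{eq:def} and \eqref{eq:ind} give the inclusion in Theorem A.
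Theorem B(3) gives the equality outside the exceptional case. \qed

\end{document}
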